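\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\set}[1]{\mathcal{#1}}

\title{A Short Proof of the Correlation Theorem for CRT Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
CRT sequences schedule transmissions on a collision channel that has no
feedback. Shum and Wong proved that the Hamming cross-correlation of two
such sequences is confined to three consecutive values, and found how
often each value occurs. We give a short proof of both facts. The
correlation counts the members of a single residue class in an interval
from which a short gap has been removed. The three values can be read off
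from this description, and their frequencies come from counting positions
of the gap. The worst-case throughput bound follows. We also shorten the
proof that a receiver can synchronize without packet headers.
\end{abstract}

{\it Tags:} CRT sequences, Hamming cross-correlation, worst-case
throughput, synchronization.

\section{Introduction}

\subsection{Background and Motivation}

In the channel model of Massey and Mathys~\cite{MM}, a user learns nothing
about the fate of its packets. It transmits according to a fixed periodic
binary pattern, with an unknown delay relative to the other users. The
number of packets that one user destroys for another is the Hamming
cross-correlation of their patterns, so a throughput guarantee calls for
control of this quantity at every delay.

Shift-invariant sequences remove the dependence on delay altogether, at
the price of a period exponential in the number $M$ of
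users~\cite{SCSW}. Wobbling sequences guarantee a throughput of about
$1/4$ with period $M^4$~\cite{Wong}. Shum and Wong~\cite{ISIT,SW} used the
Chinese remainder theorem (CRT) to obtain the same asymptotic guarantee
with period $O(M^2\log M)$. Their central result says that the
cross-correlation of two CRT sequences takes at most three consecutive
values, with explicit frequencies~\cite[Theorems 3 and 4]{SW}. Its proof
is a case analysis that fills two appendices. Our purpose is to replace
that analysis with one counting identity.

\subsection{Main Results}

Section~\ref{sec:CRT} recalls the construction. In Section~\ref{sec:corr}
we prove the identity (Lemma~\ref{lem:gap}) and deduce the three-value
bound (Theorem~\ref{thm:three}) and the exact distribution
(Theorem~\ref{thm:dist}). These contain Theorems 2--5 of~\cite{SW} in
full.

Section~\ref{sec:app} treats the two applications in~\cite{SW}, namely the
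throughput bound and the synchronization theorem. In the latter, the limit
on active users has to be counted over the window of slots that the
receiver examines. The Appendix shows that a slot-by-slot limit is not
enough. It also refutes a variant stated in~\cite{SW} without a separate
proof.

No outside result other than the CRT is needed for our theorems.
Section~\ref{sec:compare} records which ideas come from earlier work.
Results of~\cite{SW} are numbered as in its arXiv version.

\subsection{Definitions and Notations}

We write $[x,y)$ for the set of integers $t$ with $x\le t<y$. Throughout,
$p$ is a prime, $q$ is a positive integer not divisible by $p$, and
\[
 L=pq,\qquad q=mp+\bar q,\qquad 0<\bar q<p.
\]

\begin{definition}
The {\em Hamming cross-correlation} at delay $\tau\in\Z_L$ of two binary
sequences $s_g$ and $s_h$ of period $L$ is
\[
 H_{gh}(\tau):=\sum_{t=0}^{L-1}s_g(t)s_h(t-\tau).
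\]
\end{definition}

\section{The CRT Construction}\label{sec:CRT}

Fix an integer $\gamma$ coprime to $q$. By the CRT,
\[
 \Phi(t):=(t\bmod p,\ \gamma t\bmod q)
\]
is a group isomorphism from $\Z_L$ to $\Z_p\oplus\Z_q$. We call the two
coordinates of $\Phi(t)$ the {\em row} and the {\em column} of slot $t$.

\begin{definition}[\cite{SW}]
For $g\in\Z_p$, the {\em CRT sequence} $s_g$ has $s_g(t)=1$ exactly when
$\Phi(t)$ belongs to
\[
 \set I_g:=\{(gx,x):\,x\in[0,q)\}.
\]
\end{definition}

Each $s_g$ thus has $q$ ones per period, one in each column, and
\[
 H_{gh}(\tau)=|\set I_g\cap(\set I_h+\Phi(\tau))|.
\]
The two versions of the construction in~\cite{SW} correspond to $\gamma=1$
and $\gamma\equiv p^{-1}\pmod q$. The next section applies to both.

\section{Correlation Properties of CRT Sequences}\label{sec:corr}

Fix distinct $g,h\in\Z_p$, and define $b\in[0,p)$ by
\[
 (g-h)b\equiv hq\pmod p.
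\]
For $h=1$, this is the parameter $b_g$ of~\cite{SW}.

\subsection{The Three Values}

Given a delay $\tau$, write $\Phi(\tau)=(a,y)$ with $y\in[0,q)$, and
define $c\in[0,p)$ by
\[
 (g-h)c\equiv a+h(q-y)\pmod p.
\]
For fixed $y$, the values $a$ and $c$ determine each other. Hence the $L$
delays correspond bijectively to the pairs $(c,y)\in[0,p)\times[0,q)$.

\begin{lemma}\label{lem:gap}
With $\set C:=c+p\Z$,
\begin{equation}
 H_{gh}(\tau)=\big|\set C\cap[0,q+b)\big|-\big|\set C\cap[y,y+b)\big|.
 \label{eq:gap}
\end{equation}
\end{lemma}

\begin{proof}
In column $x$, the point of $\set I_g$ is in row $gx$. The point of
$\set I_h+(a,y)$ is in row $a+h(x-y+q)$ if $x<y$, and in row $a+h(x-y)$ if
$x\ge y$. By the definitions of $b$ and $c$, the two points coincide
exactly when
\begin{equation}
 x\in\set C\quad(\text{for }0\le x<y),\qquad
 x+b\in\set C\quad(\text{for }y\le x<q).
 \label{eq:hit}
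\end{equation}
The integers tested for membership in $\set C$ are those of $[0,q+b)$
outside $[y,y+b)$, each once.
\end{proof}

We call $[y,y+b)$ the {\em gap}.

\begin{theorem}\label{thm:three}
For every delay $\tau$,
\[
 H_{gh}(\tau)\in
 \begin{cases}
  \{m-1,\,m,\,m+1\}&\text{if } b<p-\bar q,\\
  \{m,\,m+1,\,m+2\}&\text{if } b\ge p-\bar q.
 \end{cases}
\]
\end{theorem}

\begin{proof}
Let $n=\lfloor(q+b)/p\rfloor$, which is $m$ in the first case and $m+1$ in
the second. The first term of~\eqref{eq:gap} is $n$ or $n+1$. The second
is $0$ or $1$, because $b<p$.
\end{proof}

\subsection{The Distribution}

Let $N(j)$ be the number of delays $\tau\in\Z_L$ with $H_{gh}(\tau)=j$.

\begin{theorem}\label{thm:dist}\

\begin{enumerate}
\item If $b<p-\bar q$, put $\eta:=mb(p-\bar q-b)$. Then
\[
 N(m-1)=\eta,\qquad N(m)=q(p-\bar q)-2\eta,\qquad N(m+1)=q\bar q+\eta.
\]
\item If $b\ge p-\bar q$, put $\theta:=(m+1)(p-b)(\bar q+b-p)$. Then
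\[
 N(m)=q(p-\bar q)+\theta,\qquad N(m+1)=q\bar q-2\theta,\qquad
 N(m+2)=\theta.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Write $q+b=np+r$ with $0\le r<p$. The first term of~\eqref{eq:gap} is
$n+1$ if $c<r$, and $n$ if $c\ge r$. In each case we count the delays that
give one extreme value.

1) Here $n=m$ and $r=\bar q+b$. The value $m-1$ occurs exactly when
$c\ge r$ and the gap contains one of the $m$ points $z=c+ip$, $0\le i<m$.
The gap contains $z$ for the $b$ positions $z-b<y\le z$, all of which lie
in $[0,q)$ because $b<z<q$. It never contains two points. Therefore
$N(m-1)=(p-r)\cdot m\cdot b=\eta$.

2) Here $n=m+1$ and $r=\bar q+b-p<b$. The value $m+2$ occurs exactly when
$c<r$ and the gap avoids the $m+2$ points $c+ip$, $0\le i\le m+1$. The
first point is less than $b$ and the last exceeds $q$, so such a gap must
lie between two consecutive points. Each of the $m+1$ spaces has $p-1$
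integers and admits $p-b$ positions of the gap. All these positions have
$0\le y<q$, since the points lie in $[0,q+b)$. Therefore
$N(m+2)=r\cdot(m+1)\cdot(p-b)=\theta$.

Finally, a given one of $s_g$ and a given one of $s_h$ are aligned by
exactly one delay, so $\sum_j jN(j)=q^2$. Thus
\[
 \sum_j N(j)=pq,\qquad \sum_j (j-m)N(j)=q^2-mpq=q\bar q.
\]
In both cases the second equation gives $N(m+1)$, and then the first gives
$N(m)$.
\end{proof}

If $h=0$, then $b=0$ and $\eta=0$. If $g=0$, then $b=p-\bar q$ and
$\theta=0$. So a pair involving $s_0$ has only the values $m$ and $m+1$,
with frequencies $q(p-\bar q)$ and $q\bar q$.

\begin{example}
Take $p=3$, $q=5$, $g=2$ and $h=1$, so that $b=2$. A gap of length $2$ is
removed from $[0,7)$. Three points of a residue class survive only if they
are $0,3,6$ and the gap is $\{1,2\}$ or $\{4,5\}$. Hence $N(3)=2$, and
then $N(2)=6$ and $N(1)=7$.
\end{example}

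\begin{corollary}\label{cor:pm}
If $q=kp\pm1$, then $k-1\le H_{gh}(\tau)\le k+1$ for all $g\ne h$ and all
$\tau$.
\end{corollary}

\begin{proof}
If $q=kp+1$, then $m=k$, and case 2) of Theorem~\ref{thm:dist} can arise
only with $b=p-1$, where $\theta=0$. If $q=kp-1$, then $m=k-1$, and case
1) can arise only with $b=0$, where $\eta=0$.
\end{proof}

\section{Application to the Collision Channel without Feedback}
\label{sec:app}

A user $g$ who starts at slot $u$ transmits, while active, in the slots
$t$ with $s_g(t-u)=1$. A packet succeeds if nobody else transmits in its
slot. The {\em system throughput} is the fraction of slots that carry a
successful packet.

\subsection{Permanently Active Users}

\begin{theorem}[{\cite[Theorem 7]{SW}}]\label{thm:rate}
Let $q=kp-1$ with $k\ge1$, and let $M^*:=k(p+1)/(2(k+1))$. If
$M=\lfloor M^*\rfloor$ users have distinct CRT sequences, then for all
delays the system throughput is at least
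\[
 \frac{1}{kp^2-p}\left(\frac{k^2(p+1)^2}{4(k+1)}-(k+1)\right).
\]
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:pm}, each user loses at most $k+1$ packets per
period to each other user. The number of successes in a period is
therefore at least
\[
 M\big[q-(M-1)(k+1)\big]=(k+1)\big[(M^*)^2-(M^*-M)^2\big]
 \ge(k+1)\big[(M^*)^2-1\big].
\]
Divide by $L=kp^2-p$.
\end{proof}

Take $k=\lceil\log p\rceil$ and let $p\to\infty$. Then $M\sim p/2$, the
period is $O(M^2\log M)$, and the bound tends to $1/4$. This
gives~\cite[Theorem 8]{SW}.

\subsection{Intermittently Active Users without Headers}

Now let $\gamma\equiv p^{-1}\pmod q$, so that slot $t$ is in column $x$
exactly when $t\equiv px\pmod q$. The users are $g=1,\ldots,p-1$, and all
are initially inactive. Every stretch of activity, and every pause between
two stretches, lasts at least $L$ slots. In particular, within any $L$
consecutive slots a user follows at most one shift of its sequence.

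\begin{definition}
User $g$ is {\em matched} at $t_0$ if somebody transmits in slot $t_0+t$
for every $t\in[0,L)$ with $s_g(t)=1$.
\end{definition}

The receiver of~\cite[Algorithm 1]{SW} keeps a flag for each user,
initially down, and examines the times $t_0$ in order. While the flag is
down, a match at $t_0$ raises it, and $t_0$ is announced as a starting
time. While the flag is up, the test is repeated only every $L$ slots, and
the first failure lowers it.

A user might cause a wrong match through its own transmissions. The next
lemma lets us exclude this by looking at a single row.

\begin{lemma}\label{lem:row}
Let $q>2p^2$, $g\ne0$ and $0<\tau<L$. Let $\set R\subseteq[0,L)$ be the
set of ones of $s_g$ in any one row. If $s_g(t-\tau)=1$ for all
$t\in\set R$, then $\set R$ meets both $[0,\tau)$ and $[\tau,L)$.
\end{lemma}

\begin{proof}
The columns of $\set R$ are $x_0,x_0+p,\ldots,x_1$, with $x_0<p$ and
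$x_1\ge q-p$. The hypothesis at column $x_0$ gives $\Phi(\tau)=e\,(g,1)$
for an integer $e$ with $0\le x_0-e<q$. At column $x_1$ it gives
$(x_1-e)(g,1)\in\set I_g$. Since $(g,1)$ has order $L$ and
$0\le x_1-e<2q\le L$, this forces $x_1-e<q$. Hence $|e|<p$, and $e\ne0$
because $0<\tau<L$.

Now $\tau\equiv pe\pmod q$ and $\tau\equiv ge\not\equiv0\pmod p$. So
$\tau-pe$ and $L-\tau+pe$ are nonzero multiples of $q$. Both $\tau$ and
$L-\tau$ are therefore at least $q-p|e|>p^2$.

It remains to see that $\set R$ meets each of the blocks $[0,p^2)$ and
$[L-p^2,L)$. Each block has $p$ slots in the given row, spaced $p$ apart.
A step from one to the next increases the column by $1$ modulo $q$. No
step lands in column $0$, since the only multiple of $q$ in either block
is slot $0$. The columns are thus $p$ consecutive integers in $[0,q)$, and
one of them is congruent to $x_0$ modulo $p$.
\end{proof}

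\begin{theorem}[{cf.\ \cite[Theorem 9]{SW}}]\label{thm:sync}
Let $q>2p^2$, and suppose that at most $(p+1)/2$ different users are
active during any $L$ consecutive slots. Then the announced starting times
of each user are exactly its true starting times. Its flag is lowered at
the time it stops or, if it stops inside a period, at one of the two ends
of that period.
\end{theorem}

\begin{proof}
Translate the window under test to $[0,L)$. User $g$ is not matched in
either of the following situations.

(a) {\em User $g$ is inactive throughout the window.} By
Theorem~\ref{thm:three}, the other users cover at most
$(p-2)(m+2)=mp-2(m-p)-4$ ones of $s_g$. This is less than $q$, as
$m\ge p$.

(b) {\em User $g$ is active in part of the window, where it follows
$s_g(t-\tau)$ with $0<\tau<L$, but is inactive throughout $[0,\tau)$ or
throughout $[\tau,L)$.} At most $(p-1)/2$ other users appear.
By~\eqref{eq:hit}, each meets $s_g$ only in columns from two residue
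classes modulo $p$, and so in at most two rows. Some row is met by none of
them. A match would require user $g$ alone to cover the ones in that row,
contrary to Lemma~\ref{lem:row}.

By (a) and (b), there is no match at a time when $g$ is inactive. Each
complete period gives a match at its first slot. So the flag rises exactly
when $g$ starts and stays up through the complete periods. Suppose that
$g$ becomes inactive at $v$, and that its last complete period is
$[w-L,w)$. There is no match at any $t_0$ with $w<t_0<v$, by (b) with
$\tau=w+L-t_0$. If $w=v$, the test at $w$ fails. If $w<v$, then $g$ is
inactive at $w+L$, so the flag falls at $w$ or at $w+L$. In each case it
stays down until $g$ starts again.
\end{proof}

For odd $p$ and $q=kp+1$, Corollary~\ref{cor:pm} leaves each of $(p+1)/2$
active users at least
\[
 q-\tfrac12(p-1)(k+1)=\tfrac12(kp+k-p+3)
\]
successes per period. This exceeds $q/2$ when $k\ge p$, so the system
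throughput exceeds $1/4$. The choice $k=2p$ also satisfies the condition
on $q$ in Theorem~\ref{thm:sync}, and has period $O(p^3)$.

\section{Comparison with Other Proofs}\label{sec:compare}

The only earlier proof of Theorem~\ref{thm:three} known to us is that of
Shum and Wong, which appears in both~\cite{ISIT} and~\cite{SW}. Later
correlation bounds for related CRT constructions~\cite{ZLSW,SLZM} concern
progressions of at most $p$ terms, whereas the case of interest here is
$q>p$.

Condition~\eqref{eq:hit} is equivalent to the first part
of~\cite[Lemma 2]{SW}. Shum and Wong count its two ranges separately. The
sum of the two rounded counts could a priori take four values, and one of
these must be excluded. They do so with a reduction to $h=1$, a
periodicity lemma for the delay, and four cases, two of which split again.
Four further claims yield the frequencies.

The new step here is to move the second range by $b$, so that both ranges
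test the same residue class. The sum becomes the
difference~\eqref{eq:gap}, in which neither interval length depends on the
delay. No fourth value arises, and the reduction, the periodicity lemma
and the cases on the delay all disappear. The assumption $q>p$ is not
needed either.

We follow~\cite{SW} in recovering two frequencies from the third by the
standard sum identity~\cite{SP}, and in the throughput calculations. For
synchronization, we take from~\cite{SW} the counting argument against
false alarms, the two-row observation, the view of $\set I_g$ as a
progression in a cyclic group, and the use of the first $p^2$ slots.
Choosing an untouched row and applying Lemma~\ref{lem:row} replaces the
four propositions of their Appendix~C.

\section{Conclusion}

The cross-correlation of two CRT sequences is the size of a residue class
in a fixed interval, less its size in a sliding gap shorter than $p$. This
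identity accounts for the three correlation values and for their
frequencies, and hence for the throughput guarantee of Shum and Wong.

\appendices

\section{On the Hypotheses of Theorem~\ref{thm:sync}}

These examples are not used in the proofs above. Put
$d_g:=\Phi^{-1}(g,1)$, with $\gamma\equiv p^{-1}\pmod q$. A user $g$
starting at $u$ transmits, while active, in the slots congruent to
$u+xd_g$ modulo $L$, for $x\in[0,q)$.

Theorem 9 of~\cite{SW} is worded in terms of simultaneously active users,
but its proof applies the limit to all users appearing in the window. That
is the hypothesis of Theorem~\ref{thm:sync}. The statement becomes false
if the limit is imposed only slot by slot.

\begin{example}
Let $p=5$, $q=51$ and $L=255$. User $1$ starts at $56=d_1$, and so covers
every one of $s_1$ in $[56,255)$. The eleven ones of $s_1$ in $[0,56)$ are
covered by the following users, each active for a single period.
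\[
\begin{array}{c|c|c|l|l}
 g&d_g&u&\text{slots}&\text{values of }x\\ \hline
 2&107&-200&0,\,7,\,25,\,32,\,50&40,\,21,\,45,\,26,\,50\\
 3&158&-145&13,\,19,\,38,\,44&1,\,43,\,6,\,48\\
 4&209&-199&1,\,26&40,\,45
\end{array}
\]
Users $2$ and $4$ have stopped by slot $56$, so no slot has more than
$3=(p+1)/2$ active users. Yet user $1$ is matched at $0$, before it
starts.
\end{example}

Theorem $9'$ of~\cite{SW} asserts that $q>p^2$ suffices for
synchronization when $q\equiv\pm1\pmod p$. This fails under either way of
counting users.

\begin{example}
Let $p=7$, $q=55$ and $L=385$, so that $d_5=117$. User $5$ starts at
$34\equiv-3d_5\pmod{385}$. It covers all ones of $s_5$ in $[0,385)$ except
those before slot $34$, namely $0,11,15,26,30$, and those in the last
three columns, namely $309,41,158$. Three users who start earlier and stay
active cover these eight slots.
\[
\begin{array}{c|c|c|l|l}
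 g&d_g&u&\text{slots}&\text{values of }x\\ \hline
 1&337&-359&26,\,30&0,\,32\\
 3&227&-374&0,\,11,\,158&22,\,0,\,21\\
 6&62&-344&15,\,41,\,309&12,\,0,\,54
\end{array}
\]
Only $4=(p+1)/2$ users ever transmit, and user $5$ is wrongly matched at
$0$.
\end{example}

Theorem 10 of~\cite{SW} relies on that variant for synchronization when
$q=kp+1$ and $p\le k<2p$. Its packet count was proved above, but we make
no claim about synchronization in this range.

\end{document}
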